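\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bF}{\breve F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\St}{\mathcal S}
\newcommand{\al}{\mathfrak a}
\newcommand{\tW}{\widetilde W}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\scc}{\mathrm{sc}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\DeclareMathOperator{\Irr}{Irr}

\title{Minimal points on irreducible components\\ of Rapoport-Zink spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every irreducible component of a Rapoport-Zink space passes through a minimal point.
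The result holds for closed affine Deligne-Lusztig varieties of every reductive group, at every
parahoric level and for every isogeny class. It is a sharp form of the finiteness of the set of
orbits of irreducible components: in the basic case, all orbits are represented by components
through one and the same point.
\end{abstract}

\section{Introduction}
A Rapoport-Zink space $\M$ parametrizes $p$-divisible groups with additional structure together
with a quasi-isogeny from a fixed one \cite{RZ}. Its reduced scheme $\overline\M$ is locally of
finite type, and the group $J$ of self-quasi-isogenies acts on it. Up to perfection,
$\overline\M$ is a finite union of affine Deligne-Lusztig varieties, which are defined for any
reductive group $G$ over a local field and any $\sigma$-conjugacy class $[b]$.

Mieda \cite{Mi} proved that $J$ has finitely many orbits on the set $\Irr(\overline\M)$ of
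irreducible components, provided the isogeny class comes from an abelian variety.
Hamacher and Viehmann \cite{HV} removed this hypothesis and treated all affine Deligne-Lusztig
varieties, using the building-theoretic results of \cite{RZ99} and \cite{CN}. Both proofs produce
a quasi-compact subset that meets a translate of each component.

In this paper we show that this subset can be replaced by an explicit finite set of points, and
often by a single point. We call these points and their $J$-translates \emph{minimal}
(Definition \ref{defn:min}). For $\GL_h$ and $\GSp_{2g}$ they are chains of minimal $p$-divisible
groups in the sense of Oort \cite{Oo}.

\begin{thm}[Theorem \ref{thm:orbits}]\label{thm:A}
Let $X$ be a closed affine Deligne-Lusztig variety of arbitrary parahoric level. Then every
irreducible component of $X$ contains a minimal point, and the minimal points of $X$ form finitely
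many $J$-orbits. If $b$ is basic, or if $G$ is split and the level is hyperspecial, they form a
single orbit. In these cases one point of $X$ lies on a $J$-translate of every irreducible component.
\end{thm}

Only finitely many components pass through a given point, so Theorem \ref{thm:A} implies the
finiteness theorem. It applies to the components of all dimensions. We deduce it from a statement
about a single variety $X_w(b)$ in the affine flag variety. Among the minimal points, the most
special ones are the \emph{straight} points, for which the relative position has the smallest possible length.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:B}
The closure of every irreducible component of $X_w(b)$ contains a minimal point. It contains a
straight point if $b$ is basic, if $G$ is of inner type $A$, or if the residue field is large enough.
\end{thm}

We do not know whether the last assertion holds in all cases; see Remark \ref{rem:open}.
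Here is a concrete consequence of Theorem \ref{thm:A}.

\begin{thm}[Corollary \ref{cor:siegel}]
At any parahoric level, every irreducible component of the supersingular locus of a Siegel modular
variety contains a point at which all abelian varieties in the chain are superspecial.
\end{thm}

The closest earlier result is due to He and Zhou \cite{HZ}, who showed that every \emph{connected}
component of $X(\mu,b)$ contains a straight point. As for irreducible components, their stabilizers
are parahoric subgroups by Zhou and Zhu \cite{ZZ}. At hyperspecial level the orbits of
top-dimensional components were counted by Zhou and Zhu \cite{ZZ} and by Nie \cite{Nie}.
There are also explicit descriptions of the components in special cases, such as $\GL_h$ and
$\GSp_{2g}$ at hyperspecial level \cite{Vi1,Vi2} and the fully Hodge-Newton decomposable basic
loci \cite{GHN}. We claim no novelty where minimal points can be read off from such descriptions.

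Let us explain the proof. For basic $b$, the reduction method of Deligne and Lusztig \cite{DL}, as
developed by He \cite{He}, describes a component only up to birational equivalence, and so does not
describe its boundary. We transport an invariant valuation through the reduction. Its center is
fixed by an Iwahori subgroup of $J$, and such a point is minimal. The birational invariance of
fixed points is an idea of Koll\'ar and Szab\'o \cite{KS}. For general $b$ we contract the
component into the centralizer of the Newton point, using the Lang map of a unipotent radical as
in \cite{GHKR}. To reach a straight point we then degenerate further by folding galleries, in the
spirit of the root operators of \cite{BG} and \cite{GL}.

Section \ref{sec:setting} contains the definitions and the main theorem, which is proved in
Section \ref{sec:proof}. The applications are in Section \ref{sec:app}.

\medbreak
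\noindent{\bfseries Notation}\quad
Let $F$ be a non-archimedean local field with uniformizer $\varpi$ and residue field $\mathbb F_q$
of characteristic $p$. Put $k=\overline{\mathbb F}_q$. Let $\bF$ be the completed maximal unramified
extension of $F$, with Frobenius $\sigma$. For a perfect $k$-algebra $R$ put
$\bF_R=W_{\mathcal O_F}(R)[1/\varpi]$, which is $R((\varpi))$ in equal characteristic, and let
$[t]$ be the Teichm\"uller lift of $t\in R$. A \emph{family} of elements of $G(\bF)$ over
$\operatorname{Spec}R$ is an element of $G(\bF_R)$. All varieties over $k$ are replaced by their
perfections and are described by their $k$-points. We write ${}^gh=ghg^{-1}$.

\section{Affine Deligne-Lusztig varieties}\label{sec:setting}
\subsection{Statement of the main theorem}
Let $G$ be a connected reductive group over $F$, and $\B$ the reduced building of $G_{\bF}$;
see \cite{KP} for Bruhat-Tits theory. Fix a $\sigma$-stable apartment $\A$ and a $\sigma$-stable
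alcove $\al\subset\A$. Let $T$ be the corresponding maximal torus, $I$ the Iwahori subgroup of $\al$,
and $\tW=W_a\rtimes\Omega$ the Iwahori-Weyl group. The affine roots are the functions $\alpha+n$
on $\A$, where $n\in\mathbb Z$ and $\alpha$ runs through a reduced root system. For an affine root $a$,
let $U_a$ be the part of the root group that fixes the half-apartment $a\ge0$.

The affine flag variety $G(\bF)/I$ is an increasing union of projective varieties
\cite{PR,Zhu,BS}. For $w\in\tW$ and $b\in G(\bF)$ put
\[
 X_w(b)=\{gI\mid g^{-1}b\sigma(g)\in IwI\},\qquad J=\{g\in G(\bF)\mid g^{-1}b\sigma(g)=b\}.
\]
Let $K\supset I$ be a $\sigma$-stable parahoric subgroup. Let $A$ be a finite subset of one coset
$W_a\omega$, $\omega\in\Omega$, such that $IAI$ is closed and $K$-bi-invariant. The
\emph{closed affine Deligne-Lusztig variety} attached to these data is
\[
 X_A(b)_K=\{gK\mid g^{-1}b\sigma(g)\in IAI\}.
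\]
The main example is $X(\mu,b)_K$, where $IAI=K\,\mathrm{Adm}(\mu)K$. All these varieties are
locally perfectly of finite type \cite[Theorem 1.2]{HV}.

Every $\sigma$-conjugacy class contains a lift of a $\sigma$-straight element $\tau\in\tW$, that
is, one whose length is $\langle2\rho,\nu\rangle$ for the Newton point $\nu$
(\cite[Theorem 3.7]{He}; see \cite{He16} for general $G$ and $F$). We take $b$ to be such a lift
and put
\[
 \phi=b\sigma,\qquad\psi=\phi^{-1}.
\]
These act on $\B$ and, by conjugation, on $G(\bF)$. Some power $\phi^d$ acts on $\A$ as the
translation by $d\nu$, and $\langle2\rho,\nu\rangle=\sum_{\alpha(\nu)>0}\alpha(\nu)$. Let $M$ be the
Levi subgroup of $G_{\bF}$ with the roots $\alpha(\nu)=0$, and $N$ the unipotent group with the roots
$\alpha(\nu)>0$. Then $\psi$ contracts $N(\bF)$ to $1$. Moreover $\phi$ is the Frobenius of an
$F$-form of $M$ whose group of $F$-points is $J$.

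For a Levi subgroup $L\supset T$ put $\B_L=L(\bF)\A$. Each alcove of $\B_L$ projects into a unique
alcove of the reduced building of $L$, which we call its \emph{$L$-alcove}.

\begin{defn}\label{defn:min}
An alcove $x$ of $\B$ is \emph{minimal} if it lies in $\B_M$ and its $M$-alcove is $\phi$-stable.
It is \emph{straight} if, in addition, its gallery distance to $\phi x$ is $\langle2\rho,\nu\rangle$.
A point of $G(\bF)/K$ is minimal (resp.\ straight) if it has the form $gK$ with $g\al$ minimal
(resp.\ straight).
\end{defn}

For an alcove $x\subset\A$, let $\Sigma(x)$ be the set of affine roots of $N$ that are positive on
$x$, and put $e(x)=\#(\Sigma(\psi x)\setminus\Sigma(x))$. The map $\psi$ has
$\langle2\rho,\nu\rangle$ orbits on the affine roots of $N$. Along each orbit, the sign on $x$ is
negative at one end and positive at the other. Hence
\begin{equation}\label{eq:length}
 \#\{\text{walls of $N$ separating $x$ from $\psi x$}\}=\langle2\rho,\nu\rangle+2e(x).
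\end{equation}
In particular $\al$ is straight. Let $\St$ be the set of alcoves of $\B_M$ with the same $M$-alcove
as $\al$. It is a convex set of alcoves of $\A$, and $x\in\St$ is straight if and only if
$\Sigma(\psi x)\subset\Sigma(x)$. Since $J$ is transitive on the $\phi$-stable $M$-alcoves, the
minimal alcoves are exactly the $J$-translates of the elements of $\St$.

\begin{lem}\label{lem:orbits}
\begin{enumerate}
\item[i)] The minimal points of $X_w(b)$ form at most one $J$-orbit.
\item[ii)] If $b$ is basic, or if $G$ is split and $K$ is hyperspecial, then the minimal points of
$X_A(b)_K$ are straight and form at most one $J$-orbit.
\end{enumerate}
\end{lem}

\begin{proof}
By Lang's theorem for the parahoric subgroup of $T(\bF)$, every element of $\tW$ that commutes with
$\tau\sigma$ lifts to $J$. A minimal point of $X_w(b)$ is a $J$-translate of a point $vI$ with
$v\in\tW$, $v\al\in\St$ and $v^{-1}\tau\sigma(v)=w$. For two such elements $v,v'$, the product
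$v'v^{-1}$ commutes with $\tau\sigma$. This proves i).

If $b$ is basic, then $\St=\{\al\}$. So $v$ and $w$ lie in $\Omega$, and $w\in A$ forces $w=\omega$.
In the split case, take the vertex fixed by $K$ as the origin. The minimal points are then the
$J$-translates of the points $\varpi^\eta K$, where $\eta\in X_*(T)$ lies over the closure of the
$M$-alcove of $\al$. The stabilizer of this $M$-alcove in the Iwahori-Weyl group of $M$ is abelian,
contains $\tau$, and permutes these $\eta$ transitively. So all minimal points are $J$-translates
of the base point, which is straight.
\end{proof}

\begin{thm}\label{thm:main}
Let $Z$ be an irreducible component of $X_w(b)$, and $\overline Z$ its closure in $G(\bF)/I$.
\begin{enumerate}
\item[i)] $\overline Z$ contains a minimal point.
\item[ii)] There is a constant $c$, depending only on the absolute root system of $G$, such that
$\overline Z$ contains a straight point in each of the following cases:
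\begin{enumerate}
\item[(a)] $b$ is basic;
\item[(b)] $G_\ad$ is a product of groups $\operatorname{Res}_{E/F}\mathrm{PGL}_m(D)$, with $D$ a
central division algebra over $E$;
\item[(c)] $q\ge c^{\ell(w)}$;
\item[(d)] $G_\ad$ is an inner form of a split group and $q\ge c$.
\end{enumerate}
\end{enumerate}
\end{thm}

\subsection{Example: linear and symplectic groups}\label{subsec:ex}
Let $F=\mathbb Q_p$ and $G=\GL_h$ or $\GSp_{2g}$. An alcove is a complete periodic lattice chain in
the isocrystal of $b$, self-dual in the symplectic case. It is minimal if and only if every lattice
$\Lambda$ in it is the direct sum of its isoclinic parts $\Lambda_\kappa$ and, for each slope
$\kappa$, the chain formed by the $\Lambda_\kappa$ is $\phi$-stable. An operator $p^i\phi^j$ then
shifts this chain by an amount proportional to $i+j\kappa$. Thus
\[
 p^i\phi^j\Lambda_\kappa\subset\Lambda_\kappa\quad\text{whenever } i+j\kappa\ge0 .
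\]
For slopes in $[0,1]$, this says that $\Lambda$ is the Dieudonn\'e module of a minimal $p$-divisible
group. In the supersingular case, minimal means superspecial.

\section{Proof of the main theorem}\label{sec:proof}
\subsection{First reduction}
Let $\F$ be the affine flag variety of $G_\scc$, regarded as the set of alcoves of $\B$. Write
$\delta(x,y)\in W_a$ for the relative position of two alcoves. The map $gI\mapsto g\al$ identifies
each connected component of $G(\bF)/I$ with $\F$. The part of $X_w(b)$ in such a component is either
empty or becomes
\[
 Y_{w'}=\{x\in\F\mid\delta(x,\phi x)=w'\}
\]
for some $w'\in W_a$ with $\ell(w')=\ell(w)$. From now on $w\in W_a$, and $Z$ is an irreducible
component of $Y_w$. Its generic point lies in a Schubert variety, so $\overline Z$ is projective.

\subsection{The basic case}
In this subsection $H$ is a simply connected semisimple group over $F$ with Frobenius $\phi$, and
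$\F$, $W_a$, $Y_w$ refer to $H$. For a $\phi$-stable alcove $x$, let $\Gamma_x$ be its stabilizer in
$H(F)$.

\begin{lem}\label{lem:fixed}
The only alcove fixed by $\Gamma_x$ is $x$.
\end{lem}

\begin{proof}
If $\Gamma_x$ fixes $y\ne x$, then it fixes every minimal gallery from $x$ to $y$, since such a
gallery is determined by its type. So it fixes an alcove that is $s$-adjacent to $x$, for some simple
reflection $s$.

Let $I_x^+$ be the pro-unipotent radical of the stabilizer of $x$ in $H(\bF)$. For each simple
reflection $s'$, it acts by translations on the affine line of alcoves $s'$-adjacent to $x$. The
resulting homomorphism $I_x^+\to\prod_{s'}\mathbb G_a$ is surjective with connected kernel, by the
Iwahori decomposition. The Frobenius permutes the factors of the target, and there is a fixed vector
with non-zero $s$-coordinate. By Lang's theorem it lifts to $\Gamma_x$. The lift fixes no alcove
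$s$-adjacent to $x$, which is a contradiction.
\end{proof}

\begin{prop}\label{prop:basic}
Let $Y$ be an irreducible component of $Y_w$. There is a $\phi$-stable alcove $x$ such that
$\Gamma_x$ preserves $Y$, and every such $x$ lies in $\overline Y$.
\end{prop}

\begin{proof}
We prove the following by induction on $\ell(w)$.
\begin{quote}
$(*)$ The stabilizer of $Y$ contains some $\Gamma_x$. For each $\Gamma_x$ that it contains, the
function field $k(Y)$ has a $\Gamma_x$-stable valuation ring that contains $k$ and has residue field $k$.
\end{quote}
This suffices: the center of the valuation on the projective variety $\overline Y$ is a $k$-point
fixed by $\Gamma_x$, and it equals $x$ by Lemma \ref{lem:fixed}.

We use the theorem of He and Nie \cite{HN}, in the following form. By steps $w\mapsto sw\phi(s)$
that do not increase the length, $w$ can be brought to the form $uv$, where $v$ is straight, $u$ lies
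in a finite standard parabolic subgroup $W_P$, $v$ is minimal in $W_Pv$, and $v\phi$ normalizes
$W_P$. The double coset of $uv$ lies in the $\phi$-conjugacy class of $v$ \cite[Theorem 3.5]{He}.
So $Y_{uv}\ne\varnothing$ forces $v$ to have Newton point $0$, that is, $v=1$.

A step that preserves the length gives an $H(F)$-equivariant isomorphism
$Y_w\cong Y_{sw\phi(s)}$ of perfect schemes (\cite[proof of Theorem 1.6]{DL},
\cite[Proposition 4.2]{He}). It preserves $(*)$. Two cases remain.

\emph{Case 1: $\ell(sw\phi(s))=\ell(w)-2$.} For $y\in Y_w$, let $y'$ be the unique alcove with
$\delta(y,y')=s$ and $\delta(y',\phi y)=sw$. Then $y'$ lies in $Y_{sw\phi(s)}$ or in $Y_{sw}$.
The fiber of $y\mapsto y'$ is the projective line of alcoves that share the $s$-panel of $y'$, with
one point removed in the first case and two in the second. Hence $Y$ is birational to the
corresponding $\mathbb P^1$-bundle over an irreducible component $Y'$ of one of these two varieties.
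The components $Y$ and $Y'$ have the same stabilizer, and the birational map is equivariant for it.
The bundle has the invariant section $y=y'$. Its local ring at the generic point of this section is
an invariant valuation ring of $k(Y)$ with residue field $k(Y')$. Composing it with the valuation
of $k(Y')$ given by induction proves $(*)$.

\emph{Case 2: $w$ lies in a finite $\phi$-stable standard parabolic subgroup $W_P$.} Take $P$ as
small as possible. If $y\in Y_w$, then the face of $y$ of type $P$ is $\phi$-stable. So $Y_w$ is a
disjoint union of classical Deligne-Lusztig varieties, one for each $\phi$-stable facet
$\mathfrak f$ of type $P$. They are irreducible because $P$ is minimal \cite{BR}. Thus $Y$ is one
of them, and its stabilizer is that of $\mathfrak f$. This contains $\Gamma_x$ if $\mathfrak f$ is
a face of $x$. Conversely, if $\Gamma_x$ fixes $\mathfrak f$, then it fixes the projection of $x$
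to $\mathfrak f$, so $\mathfrak f$ is a face of $x$ by Lemma \ref{lem:fixed}.

Choose a reduced expression $w=s_1\cdots s_r$. Consider the variety of sequences
$(y_0,\dots,y_r)$ of alcoves with face $\mathfrak f$ such that $\delta(y_{i-1},y_i)\in\{1,s_i\}$ and
$y_r=\phi y_0$. By \cite[9.10, 9.11]{DL}, it is the perfection of a smooth compactification of $Y$,
whose boundary is the normal crossings divisor formed by the $D_i=\{y_{i-1}=y_i\}$. The group
$\Gamma_x$ preserves each $D_i$ and fixes the point $(x,\dots,x)$ of $D_1\cap\dots\cap D_r$. The
valuation of rank $r$ attached to the flag $D_1\supset D_1\cap D_2\supset\cdots$ at this point
satisfies $(*)$.
\end{proof}

\subsection{Contraction to the Levi subgroup}
We return to $G$. Let $Q=LU$ be a $\phi$-stable parabolic subgroup of $G_{\bF}$ with Levi subgroup
$L\supset M$. Every alcove has the form $uy$ with $u\in U(\bF)$ and a unique alcove $y\subset\B_L$.
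For such $y$, the orbit $\F_L(y)=L_\scc(\bF)y$ is closed in $\F$. Passing to the $L$-alcove
identifies it with the affine flag variety of $L_\scc$. The maps from the loop groups to these flag
varieties have sections \'etale locally.

For every perfect $k$-algebra $R$, the Lang map
\begin{equation}\label{eq:lang}
 U(\bF_R)\longrightarrow U(\bF_R),\qquad u\longmapsto u^{-1}\phi(u)
\end{equation}
is bijective. Indeed, $U$ has a $\phi$-stable filtration whose graded pieces are isocrystals without
slope $0$, and on each isoclinic piece $\phi-1$ is inverted by a geometric series.

For a $\phi$-stable unipotent group $U$ and an alcove $y$, let $U_y$ be the stabilizer of $y$ in
$U(\bF)$, and put
\[
 C^U(y)=\{z\in\F\mid(z,\phi z)\in U(\bF)\cdot(y,\phi y)\}
 =\{uy\mid u^{-1}\phi(u)\in U_yU_{\phi y}\}.
\]
This set contains $y$. The first description shows that it does not change when $\phi$ is replaced
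by $\psi$.

\begin{lem}\label{lem:flat}
Let $Q=LU$ be as above, $Y$ a bounded subset of an orbit $\F_L(y_0)$, and $y_0\in\overline Y$.
Then $C^U(y_0)$ lies in the closure of $\bigcup_{y\in Y}C^U(y)$.
\end{lem}

\begin{proof}
On an affine \'etale neighborhood $B$ of $y_0$ in $\overline Y$, write $y=m(y)y_0$ with a family
$m$ in $L(\bF)$ such that $m(y_0)=1$. Let $uy_0\in C^U(y_0)$, and write $u^{-1}\phi(u)=\beta\beta'$
with $\beta\in U_{y_0}$ and $\beta'\in U_{\phi y_0}$. By \eqref{eq:lang} there is a family $u(y)$
over $B$ with
\[
 u(y)^{-1}\phi(u(y))={}^{m(y)}\beta\cdot{}^{\phi(m(y))}\beta'\in U_yU_{\phi y},
\]
and $u(y_0)=u$. The morphism $y\mapsto u(y)y$ sends $y$ into $C^U(y)$ and $y_0$ to $uy_0$. The
preimage of $Y$ is dense in $B$, so the lemma follows.
\end{proof}

Let $\lambda$ be the sum of the absolute coroots that belong to $N$. This cocharacter is defined
over $\bF$, is fixed by $\phi$, is central in $M$, and has positive weights on $N$. For
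$t\in k^\times$ the element $\lambda([t])$ fixes $\B_M$ pointwise. We abbreviate
\[
 g_t={}^{\lambda([t])}g .
\]
For $g\in N(\bF)$, the family $g_t$ extends to $t\in\mathbb A^1$, with $g_0=1$.

\begin{prop}\label{prop:contract}
There is a minimal alcove $x$ with $C^N(x)\subset\overline Z$.
\end{prop}

\begin{proof}
Choose a point of $Z$ that lies on no other irreducible component of $Y_w$. Write it as $nz$ with
$n\in N(\bF)$ and $z\subset\B_M$, and put $\xi=n^{-1}\phi(n)$. Then $\delta(z,\xi\phi z)=w$.
Consider
\[
 \{y\in\F_M(z)\mid(y,\phi y)\in M_\scc(\bF)\cdot(z,\phi z)\}.
\]
The condition says that the $M$-alcoves of $y$ and $\phi y$ are in a given relative position. So
this is one of the varieties of Proposition \ref{prop:basic}, for the $F$-form $H$ of $M_\scc$ with
Frobenius $\phi$. Let $Y$ be an irreducible component of it that contains $z$.

There are an irreducible affine variety $B$ dominating $Y$, a point of $B$ over $z$, and a family
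$m$ in $M_\scc(\bF)$ over $B$, such that $(y,\phi y)=m(y)(z,\phi z)$ and $m=1$ at the given point.
To see this, trivialize $y$ on an \'etale neighborhood of $z$, parametrize the Schubert cell that
contains $\phi y$ by root groups, and pass to an irreducible component of the neighborhood.

Fix $\beta\in N_z$ and $\beta'\in N_{\phi z}$. By \eqref{eq:lang} there is a unique family
$n(y,s,t)$ in $N(\bF)$ over $B\times\mathbb A^1\times\mathbb A^1$ whose image under the Lang map is
${}^{m(y)}(\beta_s\,\xi_t\,\beta'_s)$. Put $f(y,s,t)=n(y,s,t)y$. For $t\ne0$ we have
\[
 \delta(f,\phi f)=\delta(z,\beta_s\xi_t\beta'_s\,\phi z)=\delta(z,\xi_t\,\phi z)=\delta(z,\xi\,\phi z)=w,
\]
because $\beta_s$ fixes $z$, $\beta'_s$ fixes $\phi z$, and $\lambda([t])$ fixes both. Also
$f(z,0,1)=nz$. Hence $f$ maps the irreducible variety $B\times\mathbb A^1\times\mathbb G_m$ into $Z$,
and so $f(y,1,0)\in\overline Z$. As $\beta$ and $\beta'$ vary, the points $f(y,1,0)$ exhaust $C^N(y)$.

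Thus $C^N(y)\subset\overline Z$ for $y$ in a dense subset of $Y$. By Lemma \ref{lem:flat} the same
holds for all $y\in\overline Y$. By Proposition \ref{prop:basic}, $\overline Y$ contains an alcove
whose $M$-alcove is $\phi$-stable.
\end{proof}

This proves Theorem \ref{thm:main} i). It also proves ii) (a), since for basic $b$ every minimal
alcove is straight. For the other cases we translate $Z$ by an element of $J$, and so assume that
$x\in\St$.

\subsection{Straight points for large residue fields}
Choose $h\ge1$, depending only on the absolute root system of $G$, such that the weights of
$\lambda$ on $\operatorname{Lie}G$ lie in $[-h,h]$. Put $c_0=4h+1$.

\begin{prop}\label{prop:large}
Let $x\in\St$ and $e=e(x)$. If $q\ge c_0^{\,e}$, the closure of $C^N(x)$ contains a straight alcove.
\end{prop}

\begin{proof}
We may assume $e\ge1$. Join a minimal gallery from $x$ to $\psi x$ with its translates under the
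powers of $\psi$. This gives an infinite gallery $\gamma_0=x,\gamma_1,\dots$ in $\St$. At each step,
$\Sigma(\gamma_j)$ either gains or loses one root. Let $a_1,a_2,\dots$ be the roots gained, in order.
Then $a_1,\dots,a_e\in\Sigma(\psi x)$ and $a_{i+e}=\psi a_i$. Let $f_i$ be the folding of $\A$ onto
the half-apartment $a_i\ge0$, and put
\[
 x_0=x,\qquad x_i=f_i(x_{i-1}).
\]
Translating $x$ far in the direction $\nu$ by a power of $\phi$, we find $o\in\St$ with
$\Sigma(o)\supset\Sigma(\gamma_j)$ for all $j$. Whenever $x_i\ne x_{i-1}$, the distance to $o$ drops.
So the sequence $x_i$ is eventually constant, say equal to $x^*$.

\emph{Step 1: $x^*$ is straight.} We construct galleries from $o$ to $\gamma_j$ that are minimal
apart from repetitions. Start with a minimal gallery from $o$ to $x$. If the step from $\gamma_j$ to
$\gamma_{j+1}$ loses a root, append $\gamma_{j+1}$; the distance from $o$ has grown by one. If it
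gains the root $a_i$, apply $f_i$ to the whole gallery and then append $\gamma_{j+1}=f_i(\gamma_j)$.
In this case the distance from $o$ has dropped by one, and the folding has created one repetition,
at the place where the gallery crossed the wall of $a_i$. So minimality is preserved.

Since $\Sigma(o)\supset\Sigma(\gamma_j)$, these galleries lie in $\St$, and $\Sigma$ decreases along
them. For $i>e$, after the folding $f_i$ the entries that came from $x$ and from $\psi x$ are $x_i$
and $f_i\cdots f_{e+1}(\psi x)=\psi x_{i-e}$. Hence $x_i\in\St$ and
$\Sigma(x_i)\supset\Sigma(\psi x_{i-e})$. For large $i$ this says that $x^*$ is straight.

\emph{Step 2: a curve in $C^N(x)$.} For $i\le e$ choose $u^{(i)}\in U_{a_i}$ that fixes no larger
half-apartment, and put $r_i=c_0^{\,e-i}$. For the remaining indices put
$u^{(i+e)}=\psi(u^{(i)})$ and $r_{i+e}=r_i/q$. Our hypothesis gives $r_i\ge c_0r_{i+1}$ for all $i$.
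For $t\in\mathbb G_m$ define
\[
 v_i=(u^{(i)})_{t^{-r_i}},\qquad n=\cdots v_3v_2v_1 .
\]
Since $v_{i+e}=\psi(v_i)$, the product converges and $n=\psi(n)\,v_e\cdots v_1$. Thus
$n^{-1}\psi(n)\in N_{\psi x}$, and $nx\in C^N(x)$. All the $v_i$ lie in $N_o$, and they tend to $1$
uniformly in $t$. Therefore $nx=v_i\cdots v_1x$ for large $i$.

\emph{Step 3: the limit of $nx$ at $t=0$ is $x^*$.} Put $R=k[t^{1/p^\infty}]$. The adjoint
representation on $\operatorname{Lie}G$ is a closed immersion of $G_\ad$. Let
$\Delta_r\subset G_\ad(\bF_R)$ be the group of elements whose matrix is congruent to $1$ modulo
$[t^r]$. The matrices of $v_i$ and $v_i^{-1}$ have entries in $[t^{-2hr_i}]\bF_R$. Hence, for $i\ge2$,
\[
 v_i\,\Delta_{r_{i-1}}\,v_i^{-1}\subset\Delta_{r_{i-1}-4hr_i}\subset\Delta_{r_i}.
\]
We claim that $v_ix_{i-1}\in\Delta_{r_i}x_i$. If $a_i$ is positive on $x_{i-1}$, then
$v_ix_{i-1}=x_{i-1}=x_i$. Otherwise write $u^{(i)}=\bar u\,\dot s\,\bar u'$, where
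$\bar u,\bar u'\in U_{-a_i}$ and $\dot s$ acts on $\A$ as the reflection in the wall of $a_i$. Then
$v_ix_{i-1}=\bar u_{t^{-r_i}}\,x_i$. Here $\bar u_{t^{-r_i}}\in\Delta_{r_i}$, because $\lambda$ has
negative weights on the root group of $\bar u$. This proves the claim.

By induction, $v_i\cdots v_1x\in\Delta_{r_i}x_i$ for all $i$. Every element of $\Delta_{r_i}$
specializes to $1$ at $t=0$, so the limit of $nx$ is $x^*$.
\end{proof}

For the alcove $x$ of Proposition \ref{prop:contract} we have $\delta(x,\phi x)\le w$. So
$e(x)\le\ell(w)$ by \eqref{eq:length}, and case (c) follows.

In case (d), the linear part of $\phi$ lies in the finite Weyl group and fixes $\nu$, so it lies in
the Weyl group of $M$. Therefore $\phi$ acts on $\A$ as the product of the translation by $\nu$ in
the central directions of $M$ and an isometry that preserves the $M$-alcove of $\al$. For a point
$z$ of $x\in\St$, the vector $\psi z-z+\nu$ is thus a difference of two points of this $M$-alcove.
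So for the roots $\alpha$ of $N$, the numbers $\alpha(\psi z-z)$ are bounded above in terms of the
root system alone. The same is then true of $e(x)$, and case (d) follows.

\subsection{Straight points in inner type $A$}
Assume (b). We may suppose that $G$ is adjoint. On each simple factor of $G_{\bF}$ the affine roots
are the functions $\xi_i-\xi_j+n$, for suitable coordinates $\xi_i$. The coordinates fall into
\emph{blocks} according to their slope, that is, their value on $\nu$. The map $\phi$ permutes the
factors and preserves the slopes. Ordering the slopes in each $F$-simple factor of $G$ defines a
$\phi$-stable parabolic subgroup $MN'$.

Let $MN'$ and $MN''$ come from orderings that differ by exchanging two consecutive slopes. They
generate a parabolic subgroup $LU$, and $N'=UE$, $N''=U\overline E$. Here $E$ and $\overline E$ are
opposite \emph{abelian} unipotent radicals in $L$. We have
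\begin{equation}\label{eq:dec}
 C^{N'}(x)=\bigcup_{y\in C^E(x)}C^U(y)\qquad(x\in\St),
\end{equation}
and likewise for $N''$. Indeed, suppose $(z,\phi z)=un(x,\phi x)$ with $u\in U(\bF)$ and
$n\in E(\bF)$. The components of $\phi z$ in $\B_L$ are $\phi(nx)$ and $n\phi x$, so these agree.
Hence $y=nx$ lies in $C^E(x)$ and $z\in C^U(y)$. The other inclusion is clear.

Let $\theta\in\{\phi,\psi\}$ be the map that contracts $E$. Let $\Sigma_E(x)$ be the set of affine
roots of $E$ that are positive on $x$. A \emph{gap} of $x$ is a non-empty set
$\{a,\theta a,\dots,\theta^{r-1}a\}$ of affine roots of $E$, disjoint from $\Sigma_E(x)$, such that
$\theta^{-1}a$ and $\theta^ra$ lie in $\Sigma_E(x)$. There are finitely many gaps. There are none if
and only if $E_{\theta x}\subset E_x$, and this condition is the same for $E$ and for $\overline E$.
If it holds, then $C^E(x)=C^{\overline E}(x)=\{x\}$. The alcove $x$ is straight if and only if it
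has no gap for any pair of slopes.

\begin{lem}\label{lem:gaps}
For $x\in\St$, the closure of $C^E(x)$ contains an alcove of $\St$ without gaps.
\end{lem}

\begin{proof}
Since $E$ is abelian, $\Theta=\{n\in E(\bF)\mid n^{-1}\theta(n)\in E_xE_{\theta x}\}$ is a group,
and $C^E(x)=\Theta x$. So the closure of $C^E(x)$ is $\Theta$-stable. Suppose that it contains
$y\in\St$ such that $\Sigma_E(y)$ is the union of $\Sigma_E(x)$ and some gaps of $x$; we start with
$y=x$. The gaps of $y$ are the remaining gaps of $x$. It suffices to show that one more can be filled.

Among the shortest gaps of $y$, choose $\mathcal R=\{a,\dots,\theta^{r-1}a\}$ such that the sum of
its members, at a fixed point of $y$, is largest. We claim that each $a'\in\mathcal R$ defines a
wall of the $L$-alcove of $y$. Write $a'=\xi_i+n-\xi_j$, which is negative on $y$. If the claim
fails, some $\xi_l+n'$ lies strictly between $\xi_i+n$ and $\xi_j$ on $y$, with $l$ in the block of
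$i$ or in that of $j$. This gives an affine root $a''=a'+\beta$ of $E$ that is negative on $y$, where
$\beta$ is a positive constant or an affine root of $M$ that is positive on $y$. As the $M$-alcove of
$y$ is $\phi$-stable, all the $\theta^m\beta$ are positive on $y$. So $\theta^ma''\in\Sigma_E(y)$
whenever $\theta^ma'\in\Sigma_E(y)$. Hence $a''$ lies in a gap that is shorter than $\mathcal R$, or
has the same length and a larger sum. This contradiction proves the claim.

Thus the negatives of the members of $\mathcal R$ are simple affine roots of the $L$-alcove of $y$.
They are pairwise orthogonal, because the sum of two affine roots of $E$ is neither a root nor a
constant. The alcoves of $\F_L(y)$ whose $L$-alcoves contain the corresponding face form a variety
$(\mathbb P^1)^r$. Choose coordinates in which the orbit of $y$ under
$\prod_{a'\in\mathcal R}U_{a'}$ is $\mathbb A^r$. The point $(\infty,\dots,\infty)$ is the image $y'$
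of $y$ under the product of the $r$ reflections. It lies in $\St$, and
$\Sigma_E(y')=\Sigma_E(y)\cup\mathcal R$.

For $u\in U_a$, the element $n=u\,\theta(u)\cdots\theta^{r-1}(u)$ lies in $\Theta$, since
$n^{-1}\theta(n)=u^{-1}\theta^r(u)\in E_{\theta x}E_x$. The points $ny$ form a curve in $\mathbb A^r$
along which all coordinates tend to infinity together. So $y'$ lies in the closure of $C^E(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} ii) (b)]
Consider the pairs $(x,N')$ with $x\in\St$ and $C^{N'}(x)\subset\overline Z$. They exist by
Proposition \ref{prop:contract}. Choose one for which $\delta(x,\phi x)$ has minimal length.

Let $N''$, $L$ and $E$ be as above, and suppose that $x$ has a gap. Take $x'$ as in Lemma
\ref{lem:gaps}. By \eqref{eq:dec} and Lemma \ref{lem:flat}, the set $C^{N'}(x')=C^U(x')$ lies in
$\overline Z$. By specialization, $\delta(x',\phi x')\le\delta(x,\phi x)$. Write $x'=vx$ with $v$ in
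the affine Weyl group of $L$. If the two relative positions were equal, then $v$ would map
$(x,\phi x)$ to $(x',\phi x')$. This is impossible, because filling a gap lowers the number of
separating walls of $L$ by two. So the length has dropped, which contradicts our choice.

Hence $x$ has no gap for the two exchanged slopes, and \eqref{eq:dec} gives
$C^{N''}(x)=C^U(x)=C^{N'}(x)$. So $(x,N'')$ is again a pair of minimal length. Any two slopes become
consecutive after a sequence of such exchanges. Therefore $x$ has no gap for any pair of slopes, and
it is straight.
\end{proof}

\begin{rem}\label{rem:open}
It is natural to ask whether $\overline Z$ always contains a straight point. We have not been able
to decide this for non-basic $b$ and small $q$ outside inner type $A$. The proof of Proposition
\ref{prop:large} needs the Frobenius to separate the exponents $r_i$, and the proof of Lemma
\ref{lem:gaps} needs $E$ to be abelian. Theorem \ref{thm:main} i), on which the finiteness
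statements below rest, has no such restriction.
\end{rem}

\section{Applications}\label{sec:applications}\label{sec:app}
\subsection{Orbits of irreducible components}
For a point $z$ of a variety $X$, let $\Irr_z(X)$ be the set of irreducible components through $z$.

\begin{thm}\label{thm:orbits}
Let $X=X_A(b)_K$ be non-empty. Every irreducible component of $X$ contains a minimal point. The
minimal points of $X$ form at most $\#A$ orbits under $J$. If $z_1,\dots,z_m$ represent these
orbits, then the map
\[
 \Irr_{z_1}(X)\cup\dots\cup\Irr_{z_m}(X)\longrightarrow J\backslash\Irr(X)
\]
is surjective, and in particular $J\backslash\Irr(X)$ is finite. If $b$ is basic, or if $G$ is split
and $K$ is hyperspecial, then $m=1$.
\end{thm}

\begin{proof}
The preimage of $X$ in $G(\bF)/I$ is the closed set $\bigcup_{w\in A}X_w(b)$. Each irreducible
component of $X$ is the image of an irreducible component of this preimage. The latter is the closure
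of an irreducible component of some $X_w(b)$. Now apply Theorem \ref{thm:main} i) and Lemma
\ref{lem:orbits}. The sets $\Irr_{z_i}(X)$ are finite because $X$ is locally perfectly of finite type.
\end{proof}

By the same proof, every irreducible component of $X$ contains a straight point in the cases of
Theorem \ref{thm:main} ii). One cannot take $m=1$ in general. For $\GL_2$ with Iwahori level,
minuscule $\mu$ and ordinary $b$, the variety $X(\mu,b)_I$ is discrete and consists of two $J$-orbits.

\subsection{Rapoport-Zink spaces}
Let $\M$ be a Rapoport-Zink space of EL type, or of PEL type with $p>2$. Let $\mathbf G$ be its
group, and $\mathcal K\subset\mathbf G(\bF)$ the stabilizer of its lattice chain. By Dieudonn\'e
theory over perfect rings and the local triviality of lattice chains
\cite[Theorems 3.11 and 3.16]{RZ}, the perfection of $\overline\M$ is the variety of cosets
$g\mathcal K$ such that $g^{-1}b\sigma(g)$ lies in a certain closed finite union of
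$\mathcal K$-double cosets (compare \cite[Proposition 3.11]{Zhu}).

Choose a $\sigma$-stable Iwahori subgroup $I\subset\mathcal K$. If $\mathbf G$ is connected, the
preimage of $\overline\M$ in $\mathbf G(\bF)/I$ is a closed finite union of varieties $X_w(b)$. If it
is not, write $b\sigma=b'\sigma'$, where $b'\in\mathbf G^0(\bF)$ and $\sigma'$ stabilizes an alcove.
Then $\sigma'$ is the Frobenius of a $\mathbb Q_p$-form of $\mathbf G^0_{\bF}$. Over each of the
finitely many cosets of $\mathbf G^0(\bF)$, the preimage is a closed finite union of varieties
$X_w(b')$ for this form. In both cases the proof of Theorem \ref{thm:orbits} applies, and gives the
following strengthening of the main theorem of \cite{Mi}.

\begin{cor}\label{cor:RZ}
Every irreducible component of $\overline\M$ contains a minimal point, and the minimal points form
finitely many $J$-orbits. If $\M$ is of EL type, every irreducible component contains a straight point.
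\end{cor}

For instance, consider the basic Rapoport-Zink space of a quaternion unitary similitude group, which
is the ramified example studied in \cite{Mi}. There $\mathcal K$ is parahoric, and the double cosets
lie in a single coset of $W_a$. So one point lies on a $J$-translate of every irreducible component.

\begin{cor}\label{cor:siegel}
Let $\mathbf G=\GL_h$ or $\GSp_{2g}$, with any parahoric level and any Newton polygon. Then every
irreducible component of $\overline\M$ contains a point at which all $p$-divisible groups in the
chain are minimal. In particular, every irreducible component of the supersingular locus of a Siegel
modular variety with parahoric level at $p>2$ contains a point at which all abelian varieties in the
chain are superspecial.
\end{cor}

\begin{proof}
The first assertion follows from Corollary \ref{cor:RZ} and Section \ref{subsec:ex}. By the
uniformization theorem \cite[Theorem 6.30]{RZ}, each irreducible component of the supersingular
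locus is the image of an irreducible component of the basic Rapoport-Zink space. This gives the
second assertion.
\end{proof}

\end{document}
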